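\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\U}{\Upsilon}
\newcommand{\Ginf}{G_{\Q_\infty}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\cyc}{\boldsymbol{\varepsilon}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ch}{Char}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{main}}
\theoremstyle{definition}
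\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Weakly Gorenstein Hecke algebras]{A short proof of Wake's criterion for weakly Gorenstein Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wake proved that the Eisenstein component of Hida's Hecke algebra is weakly Gorenstein exactly when weakened forms of the conjectures of Sharifi and Greenberg are both true. We give a short proof, by turning the Galois action on the cohomology of modular curves into a linear form on the dualizing module. The same argument recovers, without deformation theory, the theorem of Wake and Wang-Erickson that the condition of Greenberg type is enough.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about Hida's Hecke algebra at the points where an Eisenstein family crosses a cuspidal one. Wake found that the Eisenstein component of this algebra can fail to be Gorenstein \cite{wake1}. He then determined, in terms of the Iwasawa theory of cyclotomic fields, when it is Gorenstein at all of the crossing points \cite{wake2}.

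We give a simpler proof of the latter theorem, based on the following observation. An off-diagonal entry of the Galois action on cohomology maps the dualizing module of the Hecke algebra to the cuspidal quotient of that algebra. The boundary at the cusps maps the same module to the Eisenstein quotient. After scaling, the two maps glue to a map into the Hecke algebra itself, and wherever this map is onto, the algebra is Gorenstein.

\subsubsection*{Notation}
The hypotheses are those of \cite{wake2}. Fix a prime $p\ge5$ and a positive integer $N$ with $p\nmid N\varphi(N)$, and write $\omega$ for the Teichm\"uller character. Fix an even primitive character $\theta\neq\omega^2$ of $(\Z/Np\Z)^\times$, and put $\chi=\omega^{-1}\theta$. If $\chi$ is unramified at $p$, we require $\chi(p)\ne1$.

Put $\Q_\infty=\Q(\zeta_{Np^\infty})$ and $\Lambda=\Z_p[[\Gal(\Q_\infty/\Q)]]_\theta$. Write $X$ for the Galois group of the maximal unramified abelian pro-$p$ extension of $\Q_\infty$, and $\xi=\xi_\chi\in\Lambda$ for a generator of the characteristic ideal of $X_\chi(1)$.

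The Eisenstein components of the ordinary Hecke algebras for modular forms and for cusp forms are $\fH$ and $\h$. Their Eisenstein ideals are $\I$ and $I$, and they act on cohomology groups $\tH$ and $H$. Sharifi's map is
\[
\U\colon X_\chi(1)\to H^-/IH^- .
\]
These objects are defined in Section \ref{hecke section}.

\subsection{Statement of results}

\begin{defn}[Wake]
The algebra $\fH$ is \emph{weakly Gorenstein} if its localization at each height one prime containing $\ker(\fH\to\h/I)$ is Gorenstein.
\end{defn}

The theorem to be proved is \cite[Theorem 1.3]{wake2}.

\begin{thm}[Wake]\label{main}
The algebra $\fH$ is weakly Gorenstein if and only if the modules $\coker(\U)$ and $X_\theta/\xi X_\theta$ are both finite.
\end{thm}

We prove it one prime at a time, in the following sharper form.

\begin{thm}\label{local}
Let $\q$ be a height one prime of $\Lambda$ containing $\xi$, and let $\p$ be its preimage under $\fH\to\fH/\I=\Lambda$. Then $\fH_\p$ is Gorenstein if and only if $(X_\theta)_\q=0$. When this is so, $\coker(\U)_\q=0$.
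\end{thm}

\begin{rem}
In particular, the finiteness of $\coker(\U)$ follows from that of $X_\theta/\xi X_\theta$. This sharpening is due to Wake and Wang-Erickson \cite[Theorem A and Corollary B]{wwe1}. Our contribution is the proof, which is completed in Section \ref{proof section}.
\end{rem}

\subsection{Relation to earlier proofs}

\subsubsection{Wake's proof}
The Galois action on the modular symbol $\{0,\infty\}$ gives a map $\Theta\colon\Ginf\to\Lambda/\xi$. Wake relates the Gorenstein property to the cokernel of $\Theta\otimes\U$. To separate the two factors, he uses the snake lemma and an injectivity statement for $\U$, which rests on a bound for the Fitting ideal of $H^-/IH^-$. A theorem of Fukaya and Kato \cite{fk} identifies $\Theta$ with the Kummer map of a cyclotomic unit. That map is then related to $X_\theta$ through \cite[Sections 4 and 5]{wake1}, which use Iwasawa adjoints, Jannsen's spectral sequence and an explicit reciprocity law.

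\subsubsection{Later work}
Wake and Wang-Erickson \cite{wwe1} show that $(X_\theta)_\q=0$ makes $\fH_\p$ Gorenstein. They construct an ordinary pseudodeformation ring and prove an $R=\mathbb T$ theorem by the numerical criterion, and they refer to \cite{wake2} for the converse. Their method also shows that $\fH_\p$ is a complete intersection, which we do not reprove. Ohta \cite{ohta20} obtains cases of Sharifi's conjecture by a different route, through $\mu$-type subgroups of modular Jacobians.

\subsubsection{The present proof}
We establish the chain
\[
\fH_\p\text{ is Gorenstein}\iff\Theta\not\equiv0\bmod\q\iff(X_\theta)_\q=0 .
\]
The step we believe to be new is the gluing argument of Proposition \ref{sufficient}. It passes from $\Theta$ to the Gorenstein property in a few lines and makes no mention of $\U$. Behind it is the familiar fact that the trace of the dualizing module cuts out the non-Gorenstein locus (see \cite{hhs}). The converse, Proposition \ref{necessary}, starts from the same identity as \cite[Proposition 2.2]{wake1}. Because we localize first, Nakayama's lemma finishes the argument and the kernel of $\U$ plays no role. On the Iwasawa side, we read off the answer from the Main Conjecture for cyclotomic units. Thus the Fitting ideals, the adjoints, the reciprocity law and the deformation rings all drop out.

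No lemma of \cite{wake1} or \cite{wake2} is assumed. What we quote is the Main Conjecture (Theorem \ref{imc}), the standard description of $H$ and $\tH$ (Theorems \ref{modules} and \ref{galois}), and classical facts on Siegel units. Two further results that the original proof quotes are proved here. They are Ohta's description of the Eisenstein ideal (Lemma \ref{product}) and, in the form we need, the theorem of Fukaya and Kato (Appendix \ref{siegel section}).

\subsection{Conventions}
A character used as a subscript indicates an eigenspace: $V_\theta=V\otimes_{\Z_p[(\Z/Np\Z)^\times]}\Z_p[\theta]$. We regard $\overline\Q$ as a subfield of $\mathbb C$, put $\zeta_n=\exp(2\pi i/n)$, and use these roots of unity to trivialize Tate twists over $\Q_\infty$. Complex conjugation is $j$, and $V^\pm$ are its eigenspaces.

We identify $\Gal(\Q(\zeta_{Np^r})/\Q)$ with $\Delta_r=(\Z/Np^r\Z)^\times$, so that $\Lambda$ is the limit of the rings $\Lambda_r=\Z_p[\Delta_r]_\theta$. Group elements are written in square brackets. With $\kappa$ the cyclotomic character, define
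\[
\delta\colon G_\Q\to\Lambda^\times,\qquad\delta(\sigma)=\kappa(\sigma)[\sigma]^{-1}.
\]
Then $\delta(j)=-1$, and $\delta\equiv\chi^{-1}$ modulo the maximal ideal of $\Lambda$.

Both theorems are trivial if $\xi$ is a unit, so we assume that it is not.

\section{Iwasawa theory of cyclotomic units}

We first express the vanishing of $(X_\theta)_\q$ in terms of a Kummer map.

\subsection{The Main Conjecture}
Let
\[
E=\varprojlim_r\,(\Z[1/Np,\zeta_{Np^r}]^\times\otimes\Z_p)_\theta ,
\]
and let $\cyc\in E$ be the image of the norm-compatible sequence $(1-\zeta_{Np^r})_r$. Inverting $Np$ does not change $E$, because $\theta$ is ramified at each prime dividing $Np$. Let $\mathbf B$ be the function of period $1$ that equals $x^2-x+\frac16$ on $[0,1]$.

We use the Main Conjecture in its two classical forms \cite{mw,greither}. See also \cite[Section 2.1]{wwe1} for the second.

\begin{thm}\label{imc}\mbox{}
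\begin{enumerate}
\item One can choose $\xi$ so that its image in $\Lambda_r$ is, for each $r\geq1$,
\[
\xi_r=\frac{Np^r}{2}\sum_{a\in\Delta_r}\mathbf B\Bigl(\frac{a}{Np^r}\Bigr)[a]^{-1}.
\]
\item The finitely generated $\Lambda$-module $E$ is torsion-free of rank one, and $E/\Lambda\cyc$ is a torsion module with $\Ch_\Lambda(E/\Lambda\cyc)=\Ch_\Lambda(X_\theta)$.
\end{enumerate}
\end{thm}

\subsection{The Kummer map}
Kummer theory and Shapiro's lemma identify $E$ with $H^1(\Z[1/Np],\Lambda(\delta))$. Restricting the class of $\cyc$ to $\Ginf$ gives a homomorphism $\nu\colon\Ginf\to\Lambda$. Explicitly, if $k_x\colon\Ginf\to\Z_p$ is the Kummer character of $x\in\Q_\infty^\times$, then the image of $\nu(\sigma)$ in $\Lambda_r$ is
\begin{equation}\label{nu formula}
\sum_{a\in\Delta_r}k_{1-\zeta_{Np^r}^a}(\sigma)\,[a]^{-1}.
\end{equation}

\begin{prop}\label{iwasawa}
For a height one prime $\q$ of $\Lambda$, we have $(X_\theta)_\q=0$ if and only if $\nu\not\equiv0\bmod\q$.
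\end{prop}

\begin{proof}
Write $\q=(f)$. There are injections
\[
E/fE\hookrightarrow H^1(\Z[1/Np],(\Lambda/f)(\delta))\hookrightarrow\Hom(\Ginf,\Lambda/f).
\]
The first comes from the cohomology sequence for multiplication by $f$. The kernel of the second is $H^1(\Gal(\Q_\infty/\Q),(\Lambda/f)(\delta))$, which vanishes because the central element $j$ acts by $-1$.

It follows that $E/fE$ is torsion-free over $\Lambda/f$, and so $\nu\not\equiv0\bmod\q$ if and only if $\cyc\notin fE_\q$. Since $E_\q$ is free of rank one over the discrete valuation ring $\Lambda_\q$, this says that $(E/\Lambda\cyc)_\q=0$. Now apply Theorem \ref{imc}(2).
\end{proof}

\section{Hecke algebras and the cohomology of modular curves}\label{hecke section}

Here we state the facts we need about modular curves, and define $\U$ and $\Theta$. The normalizations are those of \cite{fk} and \cite{wake2}.

\subsection{The Hecke modules}
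The curve $Y_1(Np^r)$ over $\Q$ classifies elliptic curves with a point of order $Np^r$, and $X_1(Np^r)$ is its compactification. The dual Hecke operators $T^*(n)$ and the diamond operators $\dia a$ act on their cohomology, and $[a]$ acts as $\dia a$. The Eisenstein ideal is generated by
\[
1-T^*(\ell)\quad(\ell\mid Np),\qquad 1-T^*(\ell)+\ell\dia\ell^{-1}\quad(\ell\nmid Np),
\]
with $\ell$ prime. We obtain $\tH$ and $H$ by localizing
\[
\varprojlim_r H^1(Y_1(Np^r)_{\overline\Q},\Z_p)_\theta^{\mathrm{ord}}
\quad\text{and}\quad
\varprojlim_r H^1(X_1(Np^r)_{\overline\Q},\Z_p)_\theta^{\mathrm{ord}}
\]
at the maximal ideal containing the Eisenstein ideal. The Hecke algebras acting faithfully on them are $\fH$ and its quotient $\h$. By Poincar\'e duality, the path from $0$ to $\infty$ defines classes $z_r\in H^1(Y_1(Np^r)_{\overline\Q},\Z_p)$. Their Eisenstein components form an element $z=\{0,\infty\}$ of $\tH^-$.

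It is convenient to twist the Galois action: let $\rho(\sigma)$ be the $\fH$-linear automorphism $\kappa(\sigma)\sigma$ of $\tH$.

The next theorem collects work of Hida, Mazur--Wiles, Ohta and Sharifi. For (1) see \cite{hida86,ohta95} and \cite[Corollary A.2.4]{ohta03}. For (2) see \cite[Theorem 1.5.5]{ohta03} and \cite[Lemma 4.8]{sharifi}. For (3) see \cite[Section 4.2]{ohta07} and \cite[Section 6.3]{fk}.

\begin{thm}\label{modules}\mbox{}
\begin{enumerate}
\item The local rings $\fH$ and $\h$ are finite and free over $\Lambda$, with $\fH/\I=\Lambda$ and $\h/I=\Lambda/\xi$. The module $H$ maps onto the Eisenstein component of each $H^1(X_1(Np^r)_{\overline\Q},\Z_p)$.
\item There is an exact sequence of $\fH$-modules
\[
0\to H\to\tH\xrightarrow{\ \partial\ }\fH/\I\to0
\]
with $\partial(z)=1$ and $\partial\circ\rho(\sigma)=\partial$ for all $\sigma\in G_\Q$. In particular $\tH^+=H^+$.
\item As Hecke modules, $H^+\cong\h$, $H^-\cong\Hom_\Lambda(\h,\Lambda)$ and $\tH^-\cong\Hom_\Lambda(\fH,\Lambda)$.
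\end{enumerate}
\end{thm}

\subsection{The Galois action}
Parts (1) and (2) below are the Eichler--Shimura relation and the local description of the representation attached to an eigenform \cite[Theorem 3.26]{hida}, applied at each finite level. They apply because the forms that occur are ordinary at $p$ and have character of conductor divisible by $N$. Part (3) is the fact on which the definition of $\U$ rests (\cite{sharifi}, \cite[Section 6.3]{fk}). We write $\mathrm{Fr}_\ell$ for an arithmetic Frobenius.

\begin{thm}\label{galois}\mbox{}
\begin{enumerate}
\item If $\ell\nmid Np$, then $H$ is unramified at $\ell$ and is killed by
\[
\rho(\mathrm{Fr}_\ell)^2-T^*(\ell)\rho(\mathrm{Fr}_\ell)+\ell\dia\ell^{-1}.
\]
\item If $\ell\mid Np$, let $\lambda_\ell\colon G_{\Q_\ell}\to\h^\times$ be the unramified character with $\lambda_\ell(\mathrm{Fr}_\ell)=T^*(\ell)$. For $\sigma\in G_{\Q_\ell}$, the module $H$ is killed by
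\[
\bigl(\rho(\sigma)-\lambda_\ell(\sigma)\bigr)\bigl(\rho(\sigma)-\delta(\sigma)\lambda_\ell(\sigma)^{-1}\bigr).
\]
\item The submodule $H^-/IH^-$ of $H/IH$ is stable under $\rho$. The action on it is trivial, and the action on the quotient $H^+/IH^+$ is by $\delta$.
\end{enumerate}
\end{thm}

\subsection{The maps $\U$ and $\Theta$}
Since $\fH$ is free over $\Lambda$, Theorem \ref{modules}(3) gives
\begin{equation}\label{end}
\End_\fH(\tH^-)=\fH .
\end{equation}
Fix a basis $e$ of $H^+$ over $\h$, so that $\tH=\tH^-\oplus\h e$. For $\sigma\in G_\Q$, define $A_\sigma\in\fH$, $b_\sigma\in H^-$ and an $\fH$-linear map $c_\sigma\colon\tH^-\to\h$ by
\[
\rho(\sigma)x=A_\sigma x+c_\sigma(x)e\quad(x\in\tH^-),\qquad\rho(\sigma)e\in b_\sigma+\h e .
\]

Sharifi's $\Lambda$-linear map $\U$ is induced by $\sigma\mapsto b_\sigma\bmod IH^-$ for $\sigma\in\Ginf$. A change of $e$ multiplies it by a unit, which does not affect its cokernel. We also put
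\[
\Theta(\sigma)=c_\sigma(z)\bmod I\ \in\ \h/I=\Lambda/\xi\qquad(\sigma\in G_\Q).
\]
Theorem \ref{galois}(3) shows that $c_\sigma(H^-)\subset I$. Since $x-\partial(x)z\in H^-$ for $x\in\tH^-$, we get
\begin{equation}\label{congruence}
c_\sigma(x)\equiv\Theta(\sigma)\,\partial(x)\pmod I\qquad(x\in\tH^-).
\end{equation}

Nothing is lost by restricting to $\Ginf$.

\begin{lem}\label{restrict}
The image of $\U$ contains the class of $b_\sigma$ for every $\sigma\in G_\Q$. The sets $\Theta(G_\Q)$ and $\Theta(\Ginf)$ generate the same ideal.
\end{lem}

\begin{proof}
On $H/IH$ and on $\tH/(H^-+IH^+)$, the matrices of $\rho(\sigma)$ are
\[
\begin{pmatrix}1&b_\sigma\\0&\delta(\sigma)\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0\\\Theta(\sigma)&\delta(\sigma)\end{pmatrix},
\]
and $\rho(j)=\operatorname{diag}(1,-1)$ on both. So the commutator $\sigma'=\sigma j\sigma^{-1}j$, which lies in $\Ginf$, satisfies $b_{\sigma'}\equiv2\delta(\sigma)^{-1}b_\sigma\bmod IH^-$ and $\Theta(\sigma')=2\Theta(\sigma)$.
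\end{proof}

\section{A criterion for the Gorenstein property}\label{gorenstein section}

Throughout this section, $\q$ is a prime of $\Lambda$ containing $\xi$, and $\p$ is its preimage under $\fH\to\fH/\I=\Lambda$. By Theorem \ref{modules}, $\tH^-_\p$ is a dualizing module for the Cohen--Macaulay ring $\fH_\p$. Hence $\fH_\p$ is Gorenstein if and only if $\tH^-_\p$ is cyclic \cite[Section 3.3]{bh}.

\subsection{Sufficiency}
The following description of $\fH$ is well known (cf.\ \cite[Section 3.2]{wwe1}).

\begin{lem}\label{fibre}
The natural map $\fH\to\h\times_{\Lambda/\xi}\Lambda$ is an isomorphism. In particular, $\I\to I$ is bijective.
\end{lem}

\begin{proof}
Let $\mathfrak k=\ker(\fH\to\h)$. The fibre product is $\fH/(\mathfrak k\cap\I)$. Since $\I\tH\subset H$ and $\mathfrak kH=0$, we have $\mathfrak k\I=0$. So $\mathfrak k\cap\I$ is killed by $\xi\in\mathfrak k+\I$, and it vanishes because $\fH$ is free over $\Lambda$.
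\end{proof}

\begin{prop}\label{sufficient}
If $\Theta\not\equiv0\bmod\q$, then $\fH_\p$ is Gorenstein.
\end{prop}

\begin{proof}
Choose $\sigma$ and a lift $t\in\Lambda$ of $\Theta(\sigma)$ with $t\notin\q$. By \eqref{congruence} and Lemma \ref{fibre}, there is an $\fH$-linear map
\[
\phi=(c_\sigma,\,t\partial)\colon\tH^-\to\h\times_{\Lambda/\xi}\Lambda=\fH .
\]
By \eqref{end}, the endomorphism $x\mapsto\phi(x)z$ of $\tH^-$ is multiplication by some $s\in\fH$. Applying $\partial$ to $sz=\phi(z)z$ gives $s\equiv t\bmod\I$, so $s\notin\p$. As $s\tH^-\subset\fH z$, the module $\tH^-_\p$ is generated by $z$.
\end{proof}

\subsection{Necessity}
Let $B\subset H^-$ be the submodule generated by the $b_\sigma$, and let $\fc\subset\h$ be the ideal generated by the $c_\sigma(z)$, for $\sigma\in G_\Q$. The next lemma is a form of Ohta's result that the products of the off-diagonal entries generate the Eisenstein ideal (\cite[Section 4]{ohta07}; cf.\ \cite[Proposition 4.2]{sharifi} and \cite[Proposition 2.2]{wake1}).

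\begin{lem}\label{product}
We have $\I z=\fc B$.
\end{lem}

\begin{proof}
Let $J\subset\fH$ be generated by the elements $A_{\sigma\tau}-A_\sigma A_\tau$. Comparing minus parts in $\rho(\sigma\tau)z=\rho(\sigma)\rho(\tau)z$ gives
\[
(A_{\sigma\tau}-A_\sigma A_\tau)z=c_\tau(z)\,b_\sigma ,
\]
so $Jz=\fc B$. Since $\partial$ is invariant under $\rho$, we have $A_\sigma\equiv1\bmod\I$, and hence $J\subset\I$. By Lemma \ref{fibre}, it remains to show that $I$ vanishes in $\h/J\h$.

The image $\alpha(\sigma)$ of $A_\sigma$ in $\h/J\h$ defines a continuous character of $G_\Q$, which is residually trivial and unramified outside $Np$. If a polynomial $\sum f_nT^n\in\h[T]$ kills $\rho(\sigma)$ on $H$, then $\sum f_nA_{\sigma^n}$ kills the faithful $\h$-module $H^-$, and so $\alpha(\sigma)$ is a root of the polynomial. Thus the relations in Theorem \ref{galois}(1) and (2) hold with $\alpha$ in place of $\rho$.

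Let $\ell\mid Np$ and $\sigma\in G_{\Q_\ell}$. The factor $\alpha(\sigma)-\delta(\sigma)\lambda_\ell(\sigma)^{-1}$ is residually $1-\chi(\sigma)^{-1}$. If $\chi(\sigma)\ne1$, it is therefore a unit, as $\chi$ has order prime to $p$, and we get $\alpha(\sigma)=\lambda_\ell(\sigma)$. Our hypotheses make $\chi$ nontrivial on $G_{\Q_\ell}$, so such $\sigma$ generate $G_{\Q_\ell}$. Hence $\alpha=\lambda_\ell$ on $G_{\Q_\ell}$.

It follows that $\alpha$ is unramified at every prime, so $\alpha=1$ by Minkowski's theorem. In $\h/J\h$ we now have $T^*(\ell)=1$ for $\ell\mid Np$, and $1-T^*(\ell)+\ell\dia\ell^{-1}=0$ for $\ell\nmid Np$.
\end{proof}

\begin{prop}\label{necessary}
If $\fH_\p$ is Gorenstein, then $\coker(\U)_\q=0$ and $\Theta\not\equiv0\bmod\q$.
\end{prop}

\begin{proof}
The module $\tH^-_\p$ is cyclic, and $z\notin\p\tH^-_\p$ because $\partial(z)=1$. So $z$ generates it, and the kernel of $\partial$ on it is $\I_\p z$. By Lemma \ref{product},
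\[
H^-_\p=\I_\p z=\fc B_\p .
\]
This forces both $H^-_\p=B_\p$ and $H^-_\p=\fc H^-_\p$. The first equality gives $\coker(\U)_\q=0$ by Lemma \ref{restrict}, since localization at $\p$ and at $\q$ agree on $\h/I$-modules. Next, $H^-_\p\ne0$, because $H^-$ is faithful over $\h$ and $\p$ contains $\ker(\fH\to\h)$. The second equality and Nakayama's lemma then show that some $c_\sigma(z)$ is a unit in $\h_\p$. For this $\sigma$ we have $\Theta(\sigma)\not\equiv0\bmod\q$.
\end{proof}

\section{Joining the Hecke and Iwasawa sides}\label{proof section}

\subsection{The comparison of $\Theta$ with $\nu$}
The two sides are linked by a weak form of \cite[Theorem 9.6.3]{fk}. Appendix \ref{siegel section} contains a proof.

\begin{thm}[Fukaya--Kato]\label{comparison}
For each $\sigma\in\Ginf$, the elements $\Theta(\sigma)$ and $\nu(\sigma)$ generate the same ideal of $\Lambda/\xi$.
\end{thm}

\subsection{The proofs of the theorems}

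\begin{proof}[Proof of Theorem \ref{local}]
By Propositions \ref{sufficient} and \ref{necessary}, $\fH_\p$ is Gorenstein if and only if $\Theta\not\equiv0\bmod\q$, and in that case $\coker(\U)_\q=0$. By Lemma \ref{restrict} and Theorem \ref{comparison}, the condition on $\Theta$ is equivalent to $\nu\not\equiv0\bmod\q$. By Proposition \ref{iwasawa}, this is equivalent to $(X_\theta)_\q=0$.
\end{proof}

Wake's theorem follows by letting $\q$ vary.

\begin{mainagain}
The algebra $\fH$ is weakly Gorenstein if and only if the modules $\coker(\U)$ and $X_\theta/\xi X_\theta$ are both finite.
\end{mainagain}

\begin{proof}
Since $\h/I=\Lambda/\xi$ and $\fH$ is finite and flat over $\Lambda$, the map $\q\mapsto\p$ is a bijection from the height one primes of $\Lambda$ containing $\xi$ to the height one primes of $\fH$ containing $\ker(\fH\to\h/I)$. These $\q$ give all the non-maximal primes of $\Lambda/\xi$, so a finitely generated $\Lambda/\xi$-module is finite exactly when it vanishes at each of them. By Nakayama's lemma, $(X_\theta/\xi X_\theta)_\q=0$ if and only if $(X_\theta)_\q=0$.

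Theorem \ref{local} therefore shows that $\fH$ is weakly Gorenstein if and only if $X_\theta/\xi X_\theta$ is finite, and that $\coker(\U)$ is then finite as well.
\end{proof}

\begin{rem}
Section \ref{gorenstein section} also applies when $\q$ is the maximal ideal. It shows that $\fH$ itself is Gorenstein if and only if some value of $\nu$ is a unit, and that $\U$ is then surjective. Compare \cite[Theorem 1.2]{wake1} and \cite{wwe2}.
\end{rem}

\appendix
\section{Pairing with Siegel units}\label{siegel section}

We prove Theorem \ref{comparison}. The idea is to evaluate Siegel units at the cusps, and it is due to Fukaya and Kato \cite[Section 9.6]{fk}. The description of $H\to H^+/IH^+$ as pairing with a Siegel unit is also explained in \cite{sharifi26}. Since we may ignore unit factors, it is enough to work at one finite level at a time.

Fix $r\geq1$, and put $M=Np^r$ and $R=\Lambda_r/(\xi_r,p^r)$. This is a finite local ring; call its residue field $\F$. The ring $\Lambda/\xi$ is the limit of these rings and its ideals are closed. So it suffices to show that $\Theta(\sigma)$ and $\nu(\sigma)$ agree in $R$ up to a unit.

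Let $\cY\subset\cX$ be the curves $Y_1(M)\subset X_1(M)$ over $\Q_\infty$, where all the cusps are rational. A bar denotes base change to $\overline\Q$.

\subsection{Siegel units}
As $\theta\ne\omega^2$, we can choose an integer $d>1$ prime to $6Np$ such that $\mu=d^2-[d]$ is a unit of $\Lambda$. We recall the following from \cite[Section 1]{kato}. For nonzero $(x,y)\in(\frac1M\Z/\Z)^2$ there is a modular unit ${}_dg_{x,y}$ of level $M$, and pullback by $\gamma\in\mathrm{SL}_2(\Z)$ replaces $(x,y)$ by $(x,y)\gamma$. Up to a root of unity, ${}_dg_{x,y}=g_{x,y}^{d^2}/g_{dx,dy}$, where for $0\le x<1$ and $\zeta=\exp(2\pi iy)$,
\begin{equation}\label{siegel}
g_{x,y}=q^{\mathbf B(x)/2}\prod_{n\ge0}(1-q^{n+x}\zeta)\prod_{n\ge1}(1-q^{n-x}\zeta^{-1}).
\end{equation}
For $a\in\Delta_r$, the function $g_a={}_dg_{0,a/M}$ is a unit on $Y_1(M)$ defined over $\Q$, and $\dia{a'}g_a=g_{aa'}$.

Let $w$ be the involution $\tau\mapsto-1/M\tau$ of $\cX$. It is defined over $\Q(\zeta_M)^+$, exchanges the cusps $0$ and $\infty$, and conjugates $\dia a$ to $\dia a^{-1}$. Put
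\[
g=\sum_{a\in\Delta_r}g_a\otimes[a]^{-1},\qquad u=w^*g\ \in\ \mathcal O(\cY)^\times\otimes\Lambda_r .
\]
Then $\dia au=[a]^{-1}u$. Since $w^*g_a={}_dg_{a/M,0}(M\tau)$, formula \eqref{siegel} gives
\begin{equation}\label{eisenstein}
\dlog u=\mu\Bigl(\xi_r-2\sum_{n\ge1}\ \sum_{\substack{m\mid n\\(m,M)=1}}m[m]^{-1}q^n\Bigr)\frac{dq}{q}.
\end{equation}

\begin{lem}\label{divisor}
The order of $u$ at every cusp lies in $\xi_r\Lambda_r$.
\end{lem}

\begin{proof}
It is enough to treat $g$. Take a cusp $\gamma\infty$, let $n$ be the lower left entry of $\gamma$, and write $n/M=n'/M'$ in lowest terms. The cusp has width $M'$, so by \eqref{siegel} the order of $g$ there is
\[
\mu\,\frac{M'}2\sum_{a\in\Delta_r}\mathbf B(an'/M')[a]^{-1}.
\]
If $Np\nmid M'$, the sum is zero because $\theta$ is primitive. If $Np\mid M'$, then every lift $m\in\Z/M\Z$ of $n'\bmod M'$ is a unit. The distribution relation $M'\mathbf B(an'/M')=\sum_mM\mathbf B(am/M)$ then shows that the order is $\mu\xi_r\sum_m[m]$.
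\end{proof}

So the Kummer class of $u$ in $H^1(\cY,R(1))$ has no residues, and it extends to a class $\eta\in H^1(\cX,R(1))$. Let $\bar\eta$ be its restriction to $\overline\cX$.

\subsection{The pairing}
Cup product with $\bar\eta$ defines a map
\[
\pi\colon H^1(\overline\cX,\Z_p)\to H^2(\overline\cX,R(1))=R .
\]

\begin{lem}\label{pairing}
The map $\pi$ factors through the Eisenstein component. The induced map $\pi\colon H\to R$ is $\Lambda$-linear, kills $H^-+IH^+$, and sends $e$ to a unit.
\end{lem}

\begin{proof}
Let $U=\mathcal O(\overline\cY)^\times/\overline\Q^\times$. By \eqref{eisenstein}, the operator $T(\ell)$ acts on the Eisenstein series $\dlog u$ by $1+\ell[\ell]^{-1}$ if $\ell\nmid M$, and by $1$ if $\ell\mid M$. Both $\dlog$ and the Kummer map commute with correspondences, and $\dlog$ is injective on $U\otimes\Lambda_r$. So $\bar\eta$ has the same eigenvalues, and $\dia a^{-1}\bar\eta=[a]\bar\eta$. The adjoints of $T(\ell)$ and $\dia a^{-1}$ under cup product are $T^*(\ell)$ and $\dia a$. Hence $\pi$ is $\Z_p[\Delta_r]$-linear and is killed by the Eisenstein ideal. It kills the minus part because $u$, and hence $\bar\eta$, is fixed by $j$.

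By Theorem \ref{modules}(1), it remains to show that $\pi$ maps $H^1(\overline\cX,\Z_p)$ onto $R$. Its image is an ideal, so by Poincar\'e duality we need $\bar\eta\ne0$ in $H^1(\overline\cX,\F(1))$. Since $U\otimes\F$ injects into $H^1(\overline\cY,\F(1))$, it suffices that $u\ne0$ in $U\otimes\F$.

For this we use an argument of Kubert and Lang \cite[Chapter 4]{kl}. An element of $U$ has a unique representative with expansion $q^m(1+a_1q+\cdots)$. This series and its inverse have coefficients in a number field with bounded denominators \cite[Theorem 3.52]{shimura}, so by Gauss's lemma their coefficients are algebraic integers. Thus $a_1$ is a homomorphism from $U$ to the ring $\overline\Z$ of algebraic integers. By \eqref{eisenstein} it sends $u$ to $1\otimes(-2\mu)$, which is nonzero in $\overline\Z\otimes\F$.
\end{proof}

\subsection{The proof of Theorem \ref{comparison}}
Let $\sigma\in\Ginf$. The plus part of $\sigma z-z\in H$ is $c_\sigma(z)e$, so Lemma \ref{pairing} gives
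\begin{equation}\label{first}
\pi(\sigma z_r-z_r)=\pi(e)\,\Theta(\sigma).
\end{equation}

We now compute the left side from the cusps. View $\eta$ as a torsor on $\cX$, and let $\eta_v\in H^1(\Q_\infty,R(1))=\Hom(\Ginf,R)$ be its fibre at a cusp $v$. In the exact sequence
\[
\bigoplus_vR(1)\xrightarrow{\ \beta\ }H^1_c(\overline\cY,R(1))\to H^1(\overline\cX,R(1))\to0,
\]
the middle group classifies torsors on $\overline\cX$ with a marked point over each cusp. Choose such points, and so lift $\bar\eta$ to $\tilde\eta$. The torsor is defined over $\Q_\infty$, so $\sigma$ moves only the marked points, and $\sigma^{-1}\tilde\eta-\tilde\eta=\pm\beta((\eta_v(\sigma))_v)$. Under Poincar\'e duality, $\beta$ is adjoint up to sign to the residue map, which sends $z_r$ to the divisor $\pm((0)-(\infty))$. As the duality is invariant under $\Ginf$,
\begin{equation}\label{second}
\pi(\sigma z_r-z_r)=z_r\cup(\sigma^{-1}\tilde\eta-\tilde\eta)=\pm\bigl(\eta_0(\sigma)-\eta_\infty(\sigma)\bigr).
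\end{equation}

The character $\eta_v$ is the Kummer class of the leading coefficient of $u$ in a local parameter at $v$ defined over $\Q_\infty$. Indeed, the power of the parameter contributes nothing by Lemma \ref{divisor}, and a power series with constant term $1$ is a $p^r$-th power. We use the parameters $q$ at $\infty$ and $w^*q$ at $0$, and read the leading coefficients from \eqref{siegel}.

At $\infty$, the leading coefficient of $w^*g_a$ is a root of unity. This is a $p^r$-th power in $\Q_\infty$, so $\eta_\infty=0$. At $0$, the leading coefficient of $w^*g_a$ is that of $g_a$ at $\infty$. Up to a root of unity, it is
\[
(1-\zeta_M^a)^{d^2}/(1-\zeta_M^{da}).
\]
By \eqref{nu formula}, we get $\eta_0=\mu\nu$. Comparing \eqref{first} with \eqref{second} yields
\[
\pi(e)\,\Theta(\sigma)=\pm\mu\,\nu(\sigma)\quad\text{in }R,
\]
and both $\pi(e)$ and $\mu$ are units. \qed

\end{document}
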